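\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\bX}{\mathbf X}
\newcommand{\vA}{\mathcal A}
\newcommand{\vB}{\mathcal B}
\newcommand{\vC}{\mathcal C}
\newcommand{\vD}{\mathcal D}
\newcommand{\vK}{\mathcal K}
\newcommand{\vN}{\mathcal N}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\inp}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

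\title[Hard-core $N$-body systems at the critical decay rate]
{Positive eigenvalues of hard-core $N$-body systems at the critical decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming unique continuation, we prove that generalized $N$-body Schr\"odinger operators with arbitrary compact hard cores have no positive eigenvalues when the non-smooth tails of the pair potentials are $o(|y|^{-1})$. If these tails are only $O(|y|^{-1})$, all eigenvalues and thresholds are bounded above by an explicit number. For atoms with a nucleus of finite extent the bound is optimal for every $N$. Long-range terms are allowed under an integrability condition. For star-shaped cores and at most Coulomb singularities, a one-sided bound on their radial derivative suffices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}\label{sec:intro}

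Let $\Theta\subset\R^d$, $d\ge2$, be a compact set with connected complement $\Omega_1$, and let
\begin{equation}\label{eq:atom}
H=\sum_{j=1}^N\Big(-\frac1{2m_j}\Delta_{x_j}-\frac{z_j}{|x_j|}+U_j(x_j)\Big)
+\sum_{1\le i<j\le N}\frac{e_{ij}}{|x_i-x_j|}
\end{equation}
act on $L^2(\Omega_1^N)$ with the Dirichlet boundary condition. Here $m_j>0$, $z_j\in\R$, $e_{ij}\ge0$, and the $U_j$ are bounded real functions. One may think of $N$ electrons and an impenetrable nucleus $\Theta$. If $U_j=O(|y|^{-1-\varepsilon})$, then $H$ has no positive eigenvalues \cite{AIIS}. At the rate $|y|^{-1}$ they can occur, as in the example of von Neumann and Wigner, and we ask how large they can be. We show that if $\limsup_{|y|\to\infty}|y||U_j(y)|\le K_j$, then every eigenvalue $E$ of $H$ obeys
\begin{equation}\label{eq:atombound}
E\le\frac8{\pi^2}\sum_{j=1}^Nm_jK_j^2,
\end{equation}
and that equality is possible. This is a special case of a theorem on generalized hard-core systems.

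Absence of positive eigenvalues for such systems was posed as a problem by Griesemer \cite{Gri}. Ito and Skibsted proved it for $N=2$ and strictly convex obstacles \cite{IS1}, and they removed both restrictions in the published version \cite{IS2}. The most general published result we know is that of Adachi, Itakura, Ito and Skibsted \cite{AIIS}. There the short-range parts, and the gradients of the long-range parts, decay like $|y|^{-1-\varepsilon}$. For one particle the power $\varepsilon$ is not needed, by the theorems of Kato \cite{Ka}, Agmon \cite{Ag} and Simon \cite{Si}. These theorems also bound the eigenvalues at the critical rate; see \cite{EK,AHK}. Without hard cores, Froese and Herbst \cite{FH} excluded positive eigenvalues for all $N$, with relative compactness of $V_b$ and $y\cdot\nabla V_b$ taking the place of a decay rate. Our aim is to extend the one-body theorems, including the eigenvalue bounds, to hard-core $N$-body systems.

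\subsection{Generalized $N$-body hard-core systems}

We use the framework of \cite{IS1}. Let $\bX$ be a Euclidean space, and let $\{\bX_a\}_{a\in\vA}$ be a finite family of subspaces which is closed under intersection and contains $\bX_{a_{\min}}=\bX$ and $\bX_{a_{\max}}=\{0\}$. Put $\bX^a=\bX_a^\perp$, and write $x_a=\pi_ax$ and $x^a=\pi^ax$ for the orthogonal projections. We write $b\subset a$ if $\bX^b\subset\bX^a$, and we define $a\vee b$ by $\bX_{a\vee b}=\bX_a\cap\bX_b$. The longest chain in $\vA$ has $N+1$ elements. The letter $b$ always runs through $\vB=\vA\setminus\{a_{\min}\}$.

For each $b$ we are given an open set $\Omega_b\subset\bX^b$. Its complement, the \emph{hard core}, is compact and possibly empty.

\begin{cond}\label{cond:pot}
For each $b$ there are numbers $K_b,L_b\ge0$ and a splitting $V_b=V_b^{(1)}+V_b^{(2)}+V_b^{(3)}$ into real functions such that:
\begin{enumerate}[(1)]
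\item $V_b^{(1)}\in L^\infty(\bX^b)$ tends to zero at infinity. For every $\epsilon>0$ the inequality $y\cdot\nabla V_b^{(1)}\le L_b+\epsilon$ holds outside some ball, in the sense of distributions.
\item $V_b^{(2)}\in L^\infty(\bX^b)$ and $\limsup_{|y|\to\infty}|y||V_b^{(2)}(y)|\le K_b$.
\item $V_b^{(3)}\in L^1_{\rm loc}(\Omega_b)$ has bounded support and defines a compact operator $H^1_0(\Omega_b)\to H_0^1(\Omega_b)^*$.
\end{enumerate}
\end{cond}

Each $V_b$ is then infinitesimally form bounded. For $a\in\vB$ let
\[
\Omega^a=\{x\in\bX^a\,|\,x^b\in\Omega_b\text{ for all }b\subset a\},\qquad
H^a=-\tfrac12\Delta_{x^a}+\sum_{b\subset a}V_b(x^b),
\]
where $H^a$ acts on $L^2(\Omega^a)$ and has form domain $H_0^1(\Omega^a)$. Put $H^{a_{\min}}=0$ on $\mathbb C$, $H=H^{a_{\max}}$ and $\Omega=\Omega^{a_{\max}}$. The \emph{thresholds} are the eigenvalues of the $H^a$ with $a\ne a_{\max}$. A \emph{generalized eigenfunction} at energy $E$ is a distributional solution of $(H-E)\phi=0$ in $\Omega$ such that $\zeta\phi\in H_0^1(\Omega)$ for all $\zeta\in C_{\rm c}^\infty(\bX)$.

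\begin{cond}\label{cond:alt}
At least one of the following holds.
\begin{enumerate}[(a)]
\item For each $b$ we have $V_b^{(1)}=W_b+\widetilde W_b$, where $W_b$ is bounded and Lipschitz and
\[
|\nabla W_b(y)|+|\widetilde W_b(y)|^2\le\mu_0(|y|)
\]
for some bounded non-increasing $\mu_0\in L^1(0,\infty)$.
\item For each $b\neq a_{\max}$ we have $t\Omega_b\subset\Omega_b$ for all $t\ge1$, and $|y|V_b^{(3)}(y)$ is bounded.
\end{enumerate}
\end{cond}

Alternative (a) puts no restriction on the cores, on $V_b^{(2)}$ or on $V_b^{(3)}$. Alternative (b) puts none on $V_b^{(1)}$ or $V_b^{(2)}$. It covers hard spheres, convex cores containing the origin, and Coulomb singularities. The potentials of \cite{IS1} satisfy Conditions \ref{cond:pot} and \ref{cond:alt}(a) with $K_b=L_b=0$.

As in \cite{AIIS} we assume unique continuation for all subsystems, here in a weak form. Some such assumption is needed, since a cavity in a core produces arbitrarily large eigenvalues or thresholds.

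\begin{cond}\label{cond:ucp}
No $H^a$, $a\in\vB$, has an eigenfunction with bounded support.
\end{cond}

The next condition is optional. It yields the best constant, and it holds for \eqref{eq:atom}.

\begin{cond}\label{cond:orth}
The spaces $\bX^b$ with $K_b>0$ are mutually orthogonal. Whenever $H^a$ has an eigenvalue, each of them is contained in $\bX^a$ or in $\bX_a$.
\end{cond}

Let $\gamma_b\ge1$ be the smallest number such that
\begin{equation}\label{eq:gamma}
|x^{a\vee b}|\le\gamma_b|x^b|\quad\text{for all }a\in\vA,\ x\in\bX_a.
\end{equation}
It is finite, because $x\in\bX_a$ and $x^b=0$ imply $x^{a\vee b}=0$. Put $L=\sum_bL_b$ and
\begin{subequations}\label{eq:kappa}
\begin{equation}\label{eq:kappa1}
\kappa=\sum_b\gamma_bK_b .
\end{equation}
If Condition \ref{cond:orth} holds we use instead the smaller number
\begin{equation}\label{eq:kappa2}
\kappa=\frac2\pi\Big(\sum_bK_b^2\Big)^{1/2}.
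\end{equation}
\end{subequations}
For $0\le s<1/2$ let $\Lambda_s=k^2/2$, where $k$ is the largest root of
\begin{equation}\label{eq:root}
(1-2s)k^2=2\kappa k+L .
\end{equation}

\begin{thm}\label{thm:main}
Let $N$ be arbitrary and suppose Conditions \ref{cond:pot}--\ref{cond:ucp}. Then all eigenvalues and thresholds of $H$ are at most
\[
\Lambda_0=\tfrac12\big(\kappa+\sqrt{\kappa^2+L}\,\big)^2 .
\]
More generally, if $0\le s<1/2$ and $E>\Lambda_s$, then every generalized eigenfunction $\phi$ at energy $E$ with $(1+|x|)^{-s}\phi\in L^2(\Omega)$ is zero.
\end{thm}

\begin{corollary}\label{cor:kato}
If in addition $K_b=L_b=0$ for all $b$, then $H$ has no positive eigenvalues or thresholds, and the last assertion holds for all $E>0$ and $s<1/2$.
\end{corollary}

\begin{corollary}\label{cor:atom}
All eigenvalues and thresholds of \eqref{eq:atom} obey \eqref{eq:atombound}.
\end{corollary}

These statements are optimal in the following sense.

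\begin{proposition}\label{prop:sharp}
\begin{enumerate}[\normalfont(1)]
\item Given $N$, $\Theta$ and $m_j,K_j>0$, there is an operator \eqref{eq:atom}, with $z_j=e_{ij}=0$, having the right-hand side of \eqref{eq:atombound} as an eigenvalue.
\item Given $N$ and $\kappa,L\ge0$, not both zero, there is an $N$-body system with these constants which satisfies Conditions \ref{cond:pot}--\ref{cond:orth} and has the eigenvalue $\Lambda_0$.
\item Corollary \ref{cor:kato} is false for $s=1/2$.
\end{enumerate}
\end{proposition}

\begin{remarks}
\begin{enumerate}[(1)]
\item The subject of this paper is $N\ge2$. The case $N=1$ starts the induction, and we claim no novelty for it. The factor $2/\pi$ is classical for ordinary differential operators, and so is the type of example used for Proposition \ref{prop:sharp}; see \cite{AE,EK} and the history in \cite{Li}.
\item We do not know whether Condition \ref{cond:alt} can be dropped. We do not claim that \eqref{eq:kappa1} is optimal when Condition \ref{cond:orth} fails.
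\item For potentials with power decay the range $s<1/2$ goes back to Isozaki \cite{Is}, and an endpoint Besov space is reached in \cite{IS3,AIIS}. Proposition \ref{prop:sharp}(3) rules out that endpoint here. The paper \cite{AIIS} also admits locally unbounded tails, which we do not treat.
\end{enumerate}
\end{remarks}

The proof follows the induction scheme of Froese and Herbst \cite{FH}, as do \cite{Gri,IS1,AIIS}. The main new step is a Mourre type estimate above $\Lambda_s$. At the critical rate the inter-cluster potentials give commutator terms of the same size as the positive term. We show that these terms involve only the inter-cluster momentum, and the induction hypothesis bounds this momentum from below. Section \ref{sec:reduction} reduces the theorem to the estimate, and Section \ref{sec:mourre} proves it. Corollary \ref{cor:atom} and Proposition \ref{prop:sharp} are proved in Section \ref{sec:atom}.

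\subsection{Geometric properties}

\subsubsection{Notation}
We write $p=-\i\nabla$, $p_a=\pi_ap$, $\|\cdot\|_1$ for the $H^1$ norm, and $h$ for the quadratic form of $H$. Since $H$ commutes with complex conjugation, we only consider real-valued eigenfunctions and real-valued $v\in H^1_0(\Omega)$. They are extended by zero to $\bX$, and supports are taken in $\bX$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi(t)=0$ for $t\le1$ and $\chi(t)=1$ for $t\ge2$, and let $\chi_\nu(t)=\chi(t/\nu)$ and $\bar\chi_\nu=1-\chi_\nu$. Fix $\rho_0\ge1$ such that all cores and all sets $\supp V_b^{(3)}$ lie in $\{|y|<\rho_0\}$.

\subsubsection{Graf vector field with separated scales}
We need the vector field of Graf \cite{Gra} with one free scale for each cluster dimension. Let $\gamma=\max_b\gamma_b$ and $c_0=1/(2\gamma)$. A choice of \emph{scales} is a sequence $1=R_0,R_1,\dots,R_{\dim\bX}$ with $R_{j+1}\ge8\gamma R_j$. If $\dim\bX^a=j$, we write $R_a=R_j$ and, for $a\ne a_{\max}$, $R_a^+=R_{j+1}$.

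\begin{lemma}\label{lem:graf}
For every choice of scales there are a smooth function $r\ge1$ on $\bX$ and a smooth partition of unity $\{q_a\}_{a\in\vA}$, $q_a\geq0$, with the following properties. Here $\omega=\nabla r^2/2$, and $\omega_*$ is its derivative.
\begin{enumerate}[\normalfont(1)]
\item $\omega=\sum_aq_ax_a$ and $\omega_*\ge\sum_aq_a\pi_a$. The function $r^2-|x|^2$ is positive and bounded.
\item On $\supp q_a$ we have $|x^a|\le2R_a$, and $|x^b|\ge c_0R_a^+$ for all $b\not\subset a$.
\item $|\partial^\alpha q_a|+|\partial^\alpha\omega_*|\le C_\alpha R_1^{-|\alpha|}$, with $C_\alpha$ independent of the scales.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:graf}. By (1) and (2),
\begin{equation}\label{eq:omegab}
\omega^b=\sum_{a\not\supset b}q_a\pi^bx_a,\qquad\text{and}\qquad\omega^b=0\text{ for }|x^b|<c_0R_1 .
\end{equation}
For fixed scales we also have
\begin{equation}\label{eq:rbounds}
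1-Cr^{-1}\le|\nabla r|^2\le1,\quad|\Delta r|\le Cr^{-1},\quad
-Cr^{-1}\le\omega\cdot\nabla|\nabla r|^2\le C .
\end{equation}
Indeed $\nabla r=\omega/r$, $|\omega|\le|x|\le r$, and $\omega-x$ and $\omega_*$ are bounded. For the last bounds use
\[
\omega\cdot\nabla|\nabla r|^2=2r^{-2}\omega\cdot\omega_*\omega-2|\nabla r|^4,\qquad
\omega\cdot\omega_*\omega\ge\sum_aq_a|\pi_a\omega|^2\ge|\omega|^2-C .
\]

\subsubsection{Commutator calculation}
A smooth vector field $Z$ on an open set $O\subset\bX$ is called \emph{admissible} in either of two cases:
\begin{enumerate}[(i)]
\item for all $b$, $Z^b(x)=0$ whenever $x\in O$ and $|x^b|\le\rho_0$;
\item Condition \ref{cond:alt}(b) holds, $Z(x)=x$ and $O=\{|x|>\rho_0\}$.
\end{enumerate}
Let $D=Z\cdot\nabla+\frac12\dv Z$. For $v\in H_0^1(\Omega)$ with compact support in $O$, the formal commutator $[H,D]$ is the quadratic form
\begin{equation}\label{eq:comm}
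\vC_Z(v)=\int\Big(\nabla v\cdot Z_*\nabla v-\tfrac14(\Delta\dv Z)v^2\Big)+\sum_b\int V_b\dv(v^2Z^b).
\end{equation}

\begin{lemma}\label{lem:virial}
Let $Z$ be admissible, and let $F,g\in C^\infty(O)$ satisfy $\nabla F=gZ$. Let $v\in\vD(H)$ have compact support in $O$, let $E\in\R$, and put
\begin{equation}\label{eq:conj}
f=\e^F(H-E)\e^{-F}v=\big(H-E-\tfrac12|\nabla F|^2\big)v+gDv+\tfrac12(Z\cdot\nabla g)v .
\end{equation}
Then, with $G=\frac12Z\cdot\nabla(Z\cdot\nabla g-|\nabla F|^2)$,
\begin{equation}\label{eq:virial}
\vC_Z(v)+2\int g(Dv)^2\le\int Gv^2+2\inp{Dv,f}.
\end{equation}
\end{lemma}

This is a one-sided version of the weighted virial identity of \cite{FH,FHHH}. We prove it in Appendix \ref{app:virial}, with no assumption on the regularity of $\partial\Omega$.

Two rules will be used for the potential terms. Let $U\in L^\infty(\bX^b)$, and let the vector field $Y$ and the function $\psi\ge0$ be compactly supported and of class $W^{1,1}$ on $\bX$. Then
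\begin{align}
\int U(x^b)\dv Y&=\int U(x^b)\dv Y^b,\label{eq:rule1}\\
\int V_b^{(1)}\dv(\psi x^b)&\ge-(L_b+\epsilon)\int\psi,\label{eq:rule2}
\end{align}
where \eqref{eq:rule2} requires $|x^b|$ to be large on $\supp\psi$, depending only on $\epsilon$. The first rule follows by integrating over $x_b$. The second is Condition \ref{cond:pot}(1), extended by mollification.

\section{Reduction to a Mourre estimate}\label{sec:reduction}

\subsection{General scheme}
Fix $s\in[0,1/2)$. Define $\kappa^a$, $L^a$ and $\Lambda_s^a$ like $\kappa$, $L$ and $\Lambda_s$, but with the sums restricted to $b\subset a$. Each of Conditions \ref{cond:pot}--\ref{cond:orth} passes from $H$ to $H^a$, and the constants $\gamma_b$ do not increase in this passage. By induction on $\dim\bX$ we may therefore assume that
\begin{equation}\label{eq:induction}
H^a\text{ has no eigenvalue above }\Lambda_0^a,\quad\text{for all }a\ne a_{\max}.
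\end{equation}
For $a=a_{\min}$ this is trivial. As $\Lambda_0^a\le\Lambda_0$, \eqref{eq:induction} already gives the bound on the thresholds.

We call $(v_n)\subset\vD(H)$ a \emph{Weyl sequence at $\lambda$} if $\|v_n\|=1$, $\|(H-\lambda)v_n\|\to0$, and $v_n\to0$ in $L^2$ on bounded sets.

\begin{proposition}\label{prop:mourre}
Suppose Condition \ref{cond:pot} and \eqref{eq:induction}, and let $\lambda>\Lambda_s$. There are scales with $c_0R_1>2\rho_0$ and a bounded quadratic form $M$ on $H^1_0(\Omega)$ such that
\begin{enumerate}[\normalfont(1)]
\item $M(v)+2s\|\nabla r\cdot\nabla v\|^2\le\vC_\omega(v)$ for all compactly supported $v\in H_0^1(\Omega)$;
\item $\liminf M(v_n)>0$ for every Weyl sequence at $\lambda$.
\end{enumerate}
\end{proposition}

Take this for granted, and let $\phi$ and $E>\Lambda_s$ be as in Theorem \ref{thm:main}. We show first that $\phi$ decays faster than any exponential, and then that it has bounded support. By Condition \ref{cond:ucp} this gives $\phi=0$ and proves the theorem.

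\subsection{Super-exponential decay}
For real $\zeta\in C_{\rm c}^\infty(\bX)$ we have $\zeta\phi\in\vD(H)$ and
\[
h(\zeta\phi)=E\|\zeta\phi\|^2+\tfrac12\|\phi\nabla\zeta\|^2 .
\]
Let $F=F(r)$ be smooth with $F'$ and $F''$ bounded, and suppose $v=\e^F\phi\in L^2$. Taking $\zeta=\bar\chi_\nu(r)\e^F$ and letting $\nu\to\infty$, we get
\begin{equation}\label{eq:H1}
v\in H_0^1(\Omega),\qquad\|v\|_1\le C(1+\sup|F'|)\|v\| .
\end{equation}
Moreover $v\in\vD(H)$, and \eqref{eq:conj} holds with $f=0$, $Z=\omega$ and $g=F'/r$.

Let $r$ and $M$ be given by Proposition \ref{prop:mourre} for some $\lambda$. Then $\omega$ is admissible on $\bX$ by \eqref{eq:omegab}, and we apply \eqref{eq:virial} to $\bar\chi_\nu(r)v$. The corresponding $f$ is supported in $\{\nu\le r\le2\nu\}$. On this set
\[
|f|\le C\nu^{-1}(|v|+|\nabla v|),\qquad|D(\bar\chi_\nu v)|\le C\nu(|v|+|\nabla v|),
\]
so the last term of \eqref{eq:virial} tends to zero as $\nu\to\infty$. We obtain
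\begin{equation}\label{eq:limit}
M(v)+2s\|\nabla r\cdot\nabla v\|^2+2\int g(Dv)^2\le\int Gv^2,
\end{equation}
provided $G$ is bounded and either $g\ge0$ (by Fatou's lemma) or $g=O(r^{-2})$ (by continuity in $H^1$).

\subsubsection{Square integrability}
Suppose $\phi\notin L^2$. Take $\lambda=E$ and
\[
F_n=-s\log(1+r/n),\qquad v_n=\e^{F_n}\phi/\|\e^{F_n}\phi\| .
\]
The denominators tend to infinity. Hence $(v_n)$ is bounded in $H^1$ and tends to zero in $H^1$ on bounded sets, so that
\begin{equation}\label{eq:escape}
\big\|r^{-1/2}(|v_n|+|\nabla v_n|)\big\|\to0 .
\end{equation}
We have $|F_n^{(j)}|\le C_jr^{-j}$ for $j\ge1$, uniformly in $n$. By \eqref{eq:conj} and \eqref{eq:escape}, $(v_n)$ is a Weyl sequence at $E$. Furthermore $g\ge-sr^{-2}$, $|G|\le Cr^{-2}$ and $\|r^{-1}Dv_n-\nabla r\cdot\nabla v_n\|\to0$. Thus \eqref{eq:limit} gives $\limsup M(v_n)\le0$, which contradicts Proposition \ref{prop:mourre}.

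\subsubsection{Exponential weights}
Suppose that $\alpha_0=\sup\{\alpha\ge0\,|\,\e^{\alpha|x|}\phi\in L^2\}$ is finite, and take $\lambda=E+\alpha_0^2/2$. For $\beta\in(0,1)$ let $\alpha=\max(\alpha_0-\beta/2,0)$ and
\[
F_n=\alpha r+\frac{\beta r}{1+r/n},\qquad v_n=\e^{F_n}\phi/\|\e^{F_n}\phi\| .
\]
The denominators are finite and tend to infinity, since $r-|x|$ is bounded and $\alpha+\beta>\alpha_0$. So \eqref{eq:escape} holds again. With constants independent of $n$ and $\beta$,
\[
F_n'\ge0,\qquad|F_n'-\alpha_0|+|rF_n''|+|r^2F_n'''|\le C\beta .
\]
Together with \eqref{eq:rbounds} this shows that $G$ is bounded, and that
\[
0\le g\le\frac Cr,\quad|\omega\cdot\nabla g|\le\frac Cr,\quad
G\le C\beta+\frac Cr,\quad\big||\nabla F_n|^2-\alpha_0^2\big|\le C\beta+\frac Cr .
\]
By \eqref{eq:limit} and \eqref{eq:H1} we get $\limsup_nM(v_n)\le C\beta$ and $\int g(Dv_n)^2\le C$. The last bound gives $\int_{r>\nu}(gDv_n)^2\le C/\nu$, while $gDv_n\to0$ on bounded sets. Hence $\|gDv_n\|\to0$, and \eqref{eq:conj} yields $\limsup_n\|(H-\lambda)v_n\|\le C\beta$.

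Letting $\beta\to0$ and passing to a diagonal sequence, we find a Weyl sequence at $\lambda$ along which $\limsup M\le0$. This again contradicts Proposition \ref{prop:mourre}. In view of \eqref{eq:H1} we have proved
\begin{equation}\label{eq:super}
\e^{\alpha|x|}(|\phi|+|\nabla\phi|)\in L^2\quad\text{for all }\alpha\ge0 .
\end{equation}

\subsection{Vanishing near infinity}
Condition \ref{cond:alt} is used only here. For potentials with power decay the conclusion is known, see \cite{IS2,AIIS}.

We shall find a smooth positive function $m$ on $\bX\setminus\{0\}$, homogeneous of degree one, a strictly increasing function $\varphi$ with bounded derivative, and a continuous function $\mu>0$, such that the following holds with $F=\sigma\varphi(m)$. For some $\nu_0$, all large $\sigma$, and all $v\in\vD(H)$ with compact support in $\{m>\nu_0\}$,
\begin{equation}\label{eq:carleman}
\int\mu(m)v^2\le\int(1+|x|)f^2,\qquad f=\e^F(H-E)\e^{-F}v .
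\end{equation}
Given this, fix $\nu>\nu_0$ and insert $v=\e^F\chi_\nu(m)\bar\chi_{\nu'}(m)\phi$. By \eqref{eq:super} we may let $\nu'\to\infty$, and we obtain
\[
\int_{m>2\nu}\mu(m)\,\e^{2\sigma\varphi(m)}\phi^2\le C\e^{2\sigma\varphi(2\nu)}
\]
with $C$ independent of $\sigma$. Letting $\sigma\to\infty$ gives $\phi=0$ on $\{m>2\nu\}$, as wanted.

\subsubsection{Proof of \eqref{eq:carleman} under Condition \ref{cond:alt}\textup{(a)}}
We use a function of the kind introduced by Yafaev \cite{Ya}. Fix any scales. Since $r^2$ is convex, the set $\{r\le r(0)+1\}$ is compact and convex with $0$ in its interior, and $x\cdot\omega>0$ on its boundary. Its Minkowski functional $m$ is therefore convex and smooth away from $0$. Also $|\nabla m|\ge m/|x|$ is bounded below by a positive constant. On $\{m=1\}$ the vectors $\nabla m$ and $\omega$ are parallel. By \eqref{eq:omegab} and homogeneity there is $c>0$ such that, for all $b$,
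\[
\pi^b\nabla m=0\quad\text{if }|x^b|\le2cm .
\]

Include $V_b^{(2)}$ in $\widetilde W_b$, and enlarge $\mu_0$ accordingly and so that $\mu_0(t)\ge(1+t)^{-2}$. Put
\[
\mu(t)=\int_\R\mu_0(c|t'|)\,\e^{-\sqrt{1+(t-t')^2}}\,\d t',\qquad\varphi'(t)=1+\int_0^t\mu .
\]
Then $\mu$ is smooth and integrable, $|\mu'|+|\mu''|\le C\mu$, and $\mu_0(ct)+t^{-2}\le C\mu(t)$ for $t\ge1$. The field $Z=\nabla F$ is admissible on $\{m>\nu_0\}$ with $\nu_0=1+\rho_0/c$, and we use Lemma \ref{lem:virial} with $g=1$. Write $\mu=\mu(m)$ and let $\sigma\ge1$. By convexity $Z_*\ge\sigma\mu\,\nabla m\otimes\nabla m$. Hence, for some $c'>0$,
\[
Z_*\ge0,\qquad G=-Z\cdot Z_*Z\le-c'\sigma^3\mu .
\]
Moreover $|\Delta\dv Z|+|Z^b\cdot\nabla W_b|\le C\sigma\mu$, and $V_b^{(3)}$ does not contribute to \eqref{eq:comm}.

To treat $\widetilde W_b$ let $\zeta_b=\chi(|x^b|/(cm))$. Then $Z^b=\zeta_bZ^b$, so \eqref{eq:rule1} gives
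\[
\int\widetilde W_b\dv(v^2Z^b)=\int\widetilde W_b\dv(\zeta_bv^2Z)
=\int\widetilde W_b\big(2\zeta_bvDv+v^2Z\cdot\nabla\zeta_b\big).
\]
On $\supp\zeta_b$ we have $|\widetilde W_b|\le C\mu^{1/2}$, and $|Z\cdot\nabla\zeta_b|\le C\sigma/m\le C\sigma\mu^{1/2}$. Altogether $\vC_Z(v)\ge-\|Dv\|^2-C\sigma\int\mu v^2$. Now \eqref{eq:virial} gives
\[
(c'\sigma^3-C\sigma)\int\mu v^2\le2\inp{Dv,f}-\|Dv\|^2\le\|f\|^2,
\]
and \eqref{eq:carleman} follows.

\subsubsection{Proof of \eqref{eq:carleman} under Condition \ref{cond:alt}\textup{(b)}}
Here we follow \cite{FHHH}. Take $m=|x|$, $\varphi(t)=t$, $\mu=1$, $\nu_0=\rho_0$ and $Z=x$. Then $g=\sigma/|x|$ and $G=g/2\le\sigma/2$.

In the term of \eqref{eq:comm} containing $V_b^{(1)}$ write $v^2=\chi_S(|x^b|)v^2+\bar\chi_S(|x^b|)v^2$ with a fixed large $S$. By \eqref{eq:rule2} this term is at least $-C\|v\|\|v\|_1$. For the other terms we expand
\[
\dv(v^2x^b)=(\dim\bX^b)v^2+2v\,x^b\cdot\nabla v,
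\]
and use the infinitesimal form bound and the boundedness of $|x^b|(V_b^{(2)}+V_b^{(3)})$ on $\supp v$. The result is
\[
\vC_Z(v)\ge\tfrac12\|\nabla v\|^2-C\|v\|^2 .
\]
By \eqref{eq:conj} we have $\inp{v,f}=h(v)-(E+\sigma^2/2)\|v\|^2$, and hence
\[
\|\nabla v\|^2\ge(\sigma^2/2-C)\|v\|^2-\|f\|^2 .
\]
Finally $2\inp{Dv,f}\le2\int g(Dv)^2+(2\sigma)^{-1}\int|x|f^2$. For $\sigma\ge1$ these bounds and \eqref{eq:virial} give $(\sigma^2/4-\sigma/2-C)\|v\|^2\le\int|x|f^2$, and \eqref{eq:carleman} follows.

\section{Mourre estimate at the critical decay rate}\label{sec:mourre}

In this section we prove Proposition \ref{prop:mourre}. Subsection \ref{subsec:bernstein} is needed only for the constant \eqref{eq:kappa2}. The use of Graf's vector field for the Mourre estimate goes back to \cite{Sk}, and to \cite{Gri} for hard cores.

\subsection{Bernstein type bounds}\label{subsec:bernstein}
We need a form of Bernstein's $L^1$ inequality for squares, and we include a proof.

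\begin{lemma}\label{lem:bern1}
If $u\in L^2(\R)$ is real and $\supp\hat u\subset[-k,k]$, then $\int|(u^2)'|\le\frac4\pi k\|u\|^2$.
\end{lemma}

\begin{proof}
By scaling and density we may assume that $k=1$ and that $u\ne0$ is a Schwartz function. Put
\[
f=u''+u,\qquad B=\|u\|^2-\|u'\|^2=\int(1-\xi^2)|\hat u|^2 .
\]
Then $\|f\|^2\le B$. Write $u'+\i u=A\e^{\i\theta}$ with $A\geq 0$. By analyticity the zeros of $A$ are isolated, and away from them $A'=f\cos\theta$ and $A\theta'=A-f\sin\theta$.

For an integer $l\ge3$ let $u_l=A\e^{\i l\theta}$. Then $u_l\in H^1$ and
\[
u_l'-\i lu_l=f\e^{\i l\theta}(\cos\theta-\i l\sin\theta),
\]
so $\|(\xi-l)\hat u_l\|\le lB^{1/2}$. For $|\xi|<1$ and $t=\xi^2/l^2$,
\[
\frac{l^2}2\Big(\frac1{(l-\xi)^2}+\frac1{(l+\xi)^2}\Big)
=\frac{1+t}{(1-t)^2}\le\frac1{1-3t}\le\frac1{1-\xi^2}.
\]
Since $|\hat f|=(1-\xi^2)|\hat u|$ is even, it follows that $l\|(\xi-l)^{-1}\hat f\|\le B^{1/2}$. Therefore $|\int fu_l|\le B$.

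For $j\ge1$ we have
\[
(A^2\e^{4\i j\theta})'=4\i jA^2\e^{4\i j\theta}+f\big((1-2j)u_{4j+1}+(1+2j)u_{4j-1}\big).
\]
Integration gives $|\int A^2\e^{4\i j\theta}|\le B$. Now use
\[
|\sin2\theta|=\frac2\pi-\frac4\pi\sum_{j\ge1}\frac{\cos4j\theta}{4j^2-1},\qquad\sum_{j\ge1}\frac1{4j^2-1}=\frac12,
\]
to conclude that
\[
\int|(u^2)'|=\int A^2|\sin2\theta|\le\frac2\pi\big(\|u\|^2+\|u'\|^2+B\big)=\frac4\pi\|u\|^2 .\qedhere
\]
\end{proof}

In an $N$-body system a single particle has no definite kinetic energy. The next lemma deals with this. In it, $T$ stands for the rest of the system.

\begin{lemma}\label{lem:bern2}
Let $T$ be self-adjoint and bounded below on a separable Hilbert space $\vK$, and let $P=T+\frac12p^2$ on $L^2(\R^d;\vK)$, $d\geq1$. For every $\epsilon>0$ there are $\eta,S>0$ such that all $w\in\vD(P)$ with $\|w\|\le1$ and $\|Pw\|\le\eta$ satisfy
\[
\int_{|y|\ge S}\Big|\frac y{|y|}\cdot\nabla\|w(y)\|_\vK^2\Big|\,\d y\le\frac4\pi\|w\|\|pw\|+\epsilon .
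\]
\end{lemma}

\begin{proof}
Let $\delta\in(0,1)$, $S=\delta^{-2}$ and $\eta=\delta^3$. The field $e(y)=y/\max(|y|,S)$ has length at most $1$ and Lipschitz constant $\delta^2$. It suffices to estimate
\[
\vN(w)=\int\big|e\cdot\nabla\|w(y)\|_\vK^2\big|\,\d y .
\]

First let $u\in L^2(\R^d;\vK)$ with $\supp\hat u\subset\{|\xi|\le k\}$, and put $\rho(y)=\|u(y)\|_\vK^2$. Choose a real Schwartz function $\psi$ with $\|\psi\|=1$ and $\hat\psi$ supported in the unit ball, and let $\psi_z(y)=\delta^{d/2}\psi(\delta(y-z))$. Expand $\psi_zu$ in an orthonormal basis of $\vK$. Apply Lemma \ref{lem:bern1}, on lines parallel to $e(z)$, to the real and imaginary parts of the coefficients. This gives
\[
\int|e(z)\cdot\nabla(\psi_z^2\rho)|\,\d y\le\frac4\pi(k+\delta)\int\psi_z^2\rho\,\d y .
\]
Next integrate the inequality
\[
\psi_z^2|e(y)\cdot\nabla\rho|\le|e(z)\cdot\nabla(\psi_z^2\rho)|+|\nabla\psi_z^2|\rho+\delta^2|y-z|\psi_z^2|\nabla\rho|
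\]
over $y$ and $z$. Since $\int|\nabla\rho|\le2k\|u\|^2$, we obtain
\begin{equation}\label{eq:band}
\vN(u)\le\big(\tfrac4\pi k+C\delta(1+k)\big)\|u\|^2 .
\end{equation}

Now let $w'=1_{[-\delta^2,\delta^2]}(P)w$ and $w_j=1_{[j\delta^2,(j+1)\delta^2)}(T)w'$, $j\in\mathbb Z$. On $\supp\hat w_j$ the number $|\xi|^2/2$ stays in an interval of length $3\delta^2$. So there is $k_j\geq0$ with $k_j-3\delta\le|\xi|\le k_j$ on this set, and $k_j\|w_j\|\le\|pw_j\|+3\delta\|w_j\|$. Hence
\[
\sum_jk_j\|w_j\|^2\le\|w\|\|pw\|+3\delta .
\]
The spectral projections of $T$ act on $\vK$ alone, so $\|w'(y)\|_\vK^2=\sum_j\|w_j(y)\|_\vK^2$ and $\vN(w')\le\sum_j\vN(w_j)$. For all $u\in\vD(P)$ we have $\|pu\|^2\le2\|u\|\|Pu\|+C\|u\|^2$. In particular $\|pw\|\le C$, and \eqref{eq:band} gives
\[
\vN(w')\le\tfrac4\pi\|w\|\|pw\|+C\delta .
\]
Finally $\|w-w'\|\le\delta$, and therefore $\|p(w-w')\|\le C\delta$. Thus $|\vN(w)-\vN(w')|\le C\delta$, and it remains to take $\delta$ small.
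\end{proof}

\subsection{Inter-cluster momenta}
Put $\tau=1-2s$, and let $a\neq a_{\max}$. Call $a$ \emph{special} if \eqref{eq:kappa2} is in use and $H^a$ has an eigenvalue. Define
\[
\bar L_a=\sum_{b\not\subset a}L_b,\qquad
\bar\kappa_a=\begin{cases}
\frac2\pi\big(\sum_{b\not\subset a}K_b^2\big)^{1/2}&\text{if $a$ is special},\\[2pt]
\sum_{b\not\subset a}\gamma_bK_b&\text{otherwise}.
\end{cases}
\]
Let $k_a$ be the largest root of $\tau k^2=2\bar\kappa_ak+\bar L_a$. We claim that there are $t_a'>t_a>k_a$ such that
\begin{equation}\label{eq:Ja}
H^a\text{ has no eigenvalue in }J_a=[\lambda-\tfrac12t_a'^2,\lambda].
\end{equation}
This is clear if $H^a$ has no eigenvalues. Otherwise $(\kappa^a)^2+\bar\kappa_a^2\le\kappa^2$, for either choice in \eqref{eq:kappa}. Add the equations for $k_a$ and for $(2\Lambda_s^a)^{1/2}$, and use the Cauchy--Schwarz inequality. It follows that $t=(k_a^2+2\Lambda_s^a)^{1/2}$ obeys $\tau t^2\le2\kappa t+L$. Hence $\Lambda_s^a+k_a^2/2\le\Lambda_s<\lambda$. Since $\Lambda_0^a\le\Lambda_s^a$, the claim follows from \eqref{eq:induction}.

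Let
\[
c_1=\min_{a\neq a_{\max}}\big(\tau t_a^2-2\bar\kappa_at_a-\bar L_a\big)>0 .
\]
Choose $\theta_a\in C_{\rm c}^\infty(\bX_a;[0,1])$ equal to $1$ for $|\xi|\le t_a$ and supported in $\{|\xi|\le t_a'\}$. We have $0<\tau-\bar\kappa_a/t_a\le1$. For $w\in H^1(\bX)$ the inequality $2\|w\|\|p_aw\|\le t_a\|w\|^2+t_a^{-1}\|p_aw\|^2$ therefore gives
\begin{equation}\label{eq:quadratic}
\begin{split}
&\tau\|p_aw\|^2-2\bar\kappa_a\|w\|\|p_aw\|-\bar L_a\|w\|^2\\
&\qquad\ge c_1\|w\|^2+(\tau-\bar\kappa_a/t_a)\big(\|p_aw\|^2-t_a^2\|w\|^2\big)\\
&\qquad\ge c_1\|w\|^2-t_a^2\|\theta_a(p_a)w\|^2 .
\end{split}
\end{equation}

Let $H_a=H^a+\frac12p_a^2$ on $L^2(\Omega^a+\bX_a)$, where $\Omega^{a_{\min}}=\{0\}$.

\begin{lemma}\label{lem:local}
For all $\epsilon,R>0$ there is $C(\epsilon,R)$ such that for all $w\in\vD(H_a)$
\[
\|1_{\{|x^a|\le2R\}}\theta_a(p_a)w\|\le\epsilon\|w\|+C(\epsilon,R)\|(H_a-\lambda)w\| .
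\]
\end{lemma}

\begin{proof}
After Fourier transformation in $x_a$ it suffices to prove
\[
\|1_{\{|x^a|\le2R\}}u\|\le\epsilon\|u\|+C\|(H^a-\lambda')u\|,\qquad u\in\vD(H^a),\ \lambda'\in J_a .
\]
If this fails, there are unit vectors $u_n$ and numbers $\lambda_n\to\lambda'\in J_a$ with $(H^a-\lambda_n)u_n\to0$ and $\|1_{\{|x^a|\le2R\}}u_n\|\ge\epsilon$. The $u_n$ are bounded in the form domain. By Rellich's compactness theorem any weak limit point is non-zero. It is an eigenfunction with eigenvalue $\lambda'$, contrary to \eqref{eq:Ja}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mourre}}
Fix a small $\epsilon>0$. Constants $C$ are independent of $\epsilon$ and of the scales. We write $o(1)$ for a quantity bounded by a finite sum of terms of the following kind: the term depends only on $\epsilon$ and on two consecutive scales $R_j,R_{j+1}$, and it tends to zero as $R_{j+1}\to\infty$. Choosing $R_1,R_2,\dots$ in this order, we can make any finite number of such quantities as small as we please. We always take $c_0R_1>2\rho_0$.

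Put $j_a=q_a(q_a+\epsilon)^{-1/2}$. Then $0\le q_a-j_a^2\le\epsilon$. By Lemma \ref{lem:graf}(3), the functions $\nabla q_a$, $\nabla j_a$, $\Delta j_a$ and $\Delta\dv\omega$ are uniformly $o(1)$.

\subsubsection{The form $M$}
Let $v\in H_0^1(\Omega)$ have compact support. By Lemma \ref{lem:graf}(1) and Jensen's inequality, $|\nabla r\cdot\nabla v|^2\le\sum_aq_a|p_av|^2$. So the first integral in \eqref{eq:comm}, less $2s\|\nabla r\cdot\nabla v\|^2$, is at least
\[
\tau\sum_{a\ne a_{\max}}\|p_aj_av\|^2-o(1)\|v\|_1^2 .
\]
By \eqref{eq:omegab}, $V_b^{(3)}$ does not contribute, and it remains to consider
\[
\int\big(V_b^{(1)}+V_b^{(2)}\big)\dv(q_av^2\pi^bx_a),\qquad b\not\subset a .
\]

For $V_b^{(1)}$ we write $\pi^bx_a=x^b-\pi^bx^a$. By \eqref{eq:rule2} and Lemma \ref{lem:graf}(2),
\begin{align*}
\int V_b^{(1)}\dv(q_av^2x^b)&\ge-L_b\|j_av\|^2-(C\epsilon+o(1))\|v\|^2,\\
\Big|\int V_b^{(1)}\dv(q_av^2\pi^bx^a)\Big|&\le CR_a\sup_{|y|\ge c_0R_a^+}|V_b^{(1)}(y)|\;\|v\|_1^2=o(1)\|v\|_1^2 .
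\end{align*}
In the second line the separation of scales replaces any bound on $\nabla V_b^{(1)}$.

For $V_b^{(2)}$ we use the field $Y_{ab}(x)=\pi^{a\vee b}x_a$. It takes values in $\bX_a$, and $\pi^bY_{ab}=\pi^bx_a$. By \eqref{eq:rule1} it may replace $\pi^bx_a$. On $\supp q_a$ we have $V_b^{(2)}=o(1)$ and, by \eqref{eq:gamma},
\begin{equation}\label{eq:VY}
|V_b^{(2)}||Y_{ab}|\le\gamma_b|V_b^{(2)}|\,(|x^b|+2R_a)\le\gamma_bK_b+o(1).
\end{equation}
Writing $q_av^2=(j_av)^2+(q_a-j_a^2)v^2$, we get
\[
\int V_b^{(2)}\dv(q_av^2Y_{ab})\ge\int V_b^{(2)}\,Y_{ab}\cdot\nabla(j_av)^2-(C\epsilon+o(1))\|v\|_1^2 .
\]

For suitable scales, assertion (1) therefore holds with
\begin{align*}
M(v)&=\sum_{a\ne a_{\max}}M_a(j_av)-C\epsilon\|v\|_1^2,\\
M_a(w)&=\tau\|p_aw\|^2-\bar L_a\|w\|^2+\sum_{b\not\subset a}\int V_b^{(2)}\,Y_{ab}\cdot\nabla w^2 .
\end{align*}
By \eqref{eq:VY} the form $M$ is bounded on $H_0^1(\Omega)$.

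\subsubsection{Localization of a Weyl sequence}
Let $(v_n)$ be a Weyl sequence at $\lambda$. For large $n$ we have $\|v_n\|_1\le C$, with $C$ independent of the sequence. Write $v=v_n$. From now on $o(1)$ also includes terms which tend to zero as $n\to\infty$ for fixed scales.

Let $a\ne a_{\max}$ and $w=j_av$. The function
\[
\zeta_a=\prod_{b\not\subset a}\chi\big(2|x^b|/(c_0R_a^+)\big)
\]
equals $1$ on $\supp q_a$. The sets $\Omega$ and $\Omega^a+\bX_a$ coincide near $\supp\zeta_a$. Hence for $\zeta=\zeta_a$ and for $\zeta=j_a$ we have $\zeta v\in\vD(H_a)$ and
\begin{equation}\label{eq:Ha}
(H_a-\lambda)\zeta v=\zeta(H-\lambda)v-\sum_{b\not\subset a}V_b\zeta v-\nabla\zeta\cdot\nabla v-\tfrac12(\Delta\zeta)v .
\end{equation}
For $\zeta=j_a$ this shows that $\|(H_a-\lambda)w\|=o(1)$. For $\zeta=\zeta_a$ the last three terms are bounded by a function of $R_a^+$ alone which tends to zero. Thus even $C(\epsilon,R_a)\|(H_a-\lambda)\zeta_av\|=o(1)$.

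The operator $\theta_a(p_a)$ is convolution in $x_a$ with a Schwartz function, so its commutator with $j_a$ has norm at most $C\sup|\nabla j_a|=o(1)$. Since $w=j_a\zeta_av$, Lemma \ref{lem:local} gives
\begin{equation}\label{eq:low}
\|\theta_a(p_a)w\|\le\|j_a\theta_a(p_a)\zeta_av\|+o(1)\le\epsilon+o(1).
\end{equation}

\subsubsection{Completion of the proof}
We claim that, for suitable scales,
\begin{equation}\label{eq:rough}
\sum_{b\not\subset a}\Big|\int V_b^{(2)}\,Y_{ab}\cdot\nabla w^2\Big|
\le2\bar\kappa_a\|w\|\|p_aw\|+C\epsilon+o(1).
\end{equation}
If $a$ is not special, this follows from \eqref{eq:VY}, because $Y_{ab}\in\bX_a$.

Let $a$ be special. The terms with $K_b=0$ are $o(1)$ by \eqref{eq:VY}. If $K_b>0$ and $b\not\subset a$, then $\bX^b\subset\bX_a$ by Condition \ref{cond:orth}. Hence $Y_{ab}=x^b$, and
\[
H_a-\lambda=T+\tfrac12(\pi^bp)^2,\qquad T=H^a+\tfrac12p_{a\vee b}^2-\lambda,
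\]
where $T$ acts on $\vK=L^2(\Omega^a+\bX_{a\vee b})$. We know that $\|(H_a-\lambda)w\|=o(1)$ and that $|x^b|\ge c_0R_1$ on $\supp w$. So Lemma \ref{lem:bern2} applies for suitable scales and large $n$. Integrating first over $x_b$, we find
\[
\Big|\int V_b^{(2)}\,x^b\cdot\nabla w^2\Big|
\le(K_b+o(1))\Big(\frac4\pi\|w\|\|\pi^bpw\|+\epsilon\Big).
\]
These spaces $\bX^b$ are mutually orthogonal, so $\sum\|\pi^bpw\|^2\le\|p_aw\|^2$. The Cauchy--Schwarz inequality now gives \eqref{eq:rough}.

By \eqref{eq:quadratic}, \eqref{eq:low} and \eqref{eq:rough},
\[
M_a(j_av)\ge c_1\|j_av\|^2-C\epsilon-o(1).
\]
The support of $q_{a_{\max}}$ is bounded, so $\sum_{a\ne a_{\max}}\|j_av\|^2\ge1-C\epsilon-o(1)$. For suitable scales, which do not depend on the sequence, we conclude that $\liminf M(v_n)\ge c_1-C\epsilon$. This is positive if $\epsilon$ was chosen small enough. Proposition \ref{prop:mourre}, and with it Theorem \ref{thm:main}, is proved. \qed

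\section{The atomic model}\label{sec:atom}

\subsection{Proof of Corollary \ref{cor:atom}}
Give $\bX=(\R^d)^N$ the norm $(\sum_jm_j|x_j|^2)^{1/2}$. Let $\vA$ be the set of partitions of $\{0,1,\dots,N\}$, where $0$ labels the nucleus. Split each Coulomb potential into a smooth tail $V_b^{(1)}$ and a compactly supported part $V_b^{(3)}$. For the pair $b=(0j)$ let $V_b^{(2)}=U_j$. Conditions \ref{cond:pot} and \ref{cond:alt}(a) hold with $L=0$, $K_{(0j)}=\sqrt{m_j}K_j$, and all other $K_b=0$.

Each $\Omega^a$ is connected. It stays connected when the singular subspaces of the Coulomb potentials, which have codimension $d\ge2$, are removed. On a connected open set, a solution of a Schr\"odinger equation with locally bounded potential vanishes identically if it vanishes on a ball \cite[Theorem XIII.63]{RS}. This gives Condition \ref{cond:ucp}.

It remains to check Condition \ref{cond:orth}. The spaces $\bX^{(0j)}$ are mutually orthogonal. Suppose that $a$ has a cluster of at least two electrons which does not contain the nucleus. The internal Hamiltonian of this cluster has a strictly positive form on non-zero vectors. By Corollary \ref{cor:kato} it has no eigenvalues, so its spectral measures are continuous. The operator $H^a$ is the tensor sum of the cluster Hamiltonians, and the convolution of a continuous measure with any finite measure is continuous. Hence $H^a$ has no eigenvalues. For all remaining $a$, the space $\bX^a$ is a sum of some of the $\bX^{(0j)}$.

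Thus \eqref{eq:kappa2} applies, and $\Lambda_0=2\kappa^2=8\pi^{-2}\sum_jm_jK_j^2$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}
We start with one particle of unit mass. Let $K,L\ge0$, not both zero, and let $k>0$ solve $k^2=\frac4\pi Kk+L$. Let $Q$ be the $\pi$-periodic function given by
\[
Q(\theta)=-K\sgn(\sin2\theta)+\frac Lk\Big(\theta-\frac\pi2\Big),\qquad0\le\theta<\pi .
\]
The mean value of $Q(\theta)\sin2\theta$ is $-2K/\pi-L/(2k)=-k/2$. Let $\alpha\in\{0,1\}$ and $\beta(t)=(\alpha+2/\log t)/t$. For $t\ge t_0$, with $t_0$ large, solve
\[
\theta'=k-\frac2k\beta Q(\theta)\sin^2\theta,\qquad
(\log A)'=\frac1k\beta Q(\theta)\sin2\theta,\qquad\theta(t_0)=\frac\pi4 .
\]
Since $\theta'\ge k/2$, this can be done successively between the jumps of $Q$. The function $\psi=A\sin\theta$ satisfies $\psi'=kA\cos\theta$ and
\[
-\tfrac12\psi''+\beta Q(\theta)\psi=\tfrac12k^2\psi .
\]
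The function $Q(\theta)\sin2\theta+k/2$ has a bounded primitive, and $\theta'=k+O(1/t)$. An integration by parts gives $\log A=-\frac12\int_{t_0}^t\beta+O(1)$, so that
\begin{equation}\label{eq:amplitude}
A(t)^2\le Ct^{-\alpha}(\log t)^{-2}.
\end{equation}

We may assume $\Theta\subset\{|y|<t_0\}$. Choose $t_1>t_0$ with $\psi>0$ on $[t_0,t_1]$. Let $u_0>0$ be the Dirichlet ground state of the connected set $\Omega_1\cap\{|y|<t_1+1\}$. Let $u$ equal $u_0$ for $|y|\le t_0$ and $|y|^{(1-d)/2}\psi(|y|)$ for $|y|\ge t_1$. In between let it be a convex combination of the two, formed with a smooth cutoff. Then $(-\frac12\Delta+V)u=\frac12k^2u$ with a bounded real $V$, and
\[
V(y)=\beta(|y|)Q(\theta(|y|))-\frac{(d-1)(d-3)}{8|y|^2}\quad\text{for }|y|\ge t_1 .
\]
Take the part of $V$ that comes from the second term of $Q$ as $V^{(1)}$, and the rest as $V^{(2)}$. For large $|y|$ all radial jumps of $V^{(1)}$ are downward. So Condition \ref{cond:pot} holds with the constants $\alpha K$ and $\alpha L$. Condition \ref{cond:alt}(a) holds because $V^{(1)}=O(|y|^{-1})$.

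For $\alpha=0$, \eqref{eq:amplitude} shows that $(1+|y|)^{-1/2}u\in L^2$, which proves (3). For $\alpha=1$ it shows that $u\in H_0^1(\Omega_1)$, so $k^2/2$ is an eigenvalue.

For (1), let $V_j$ be the potential constructed with $\alpha=1$ and the constants $m_jK_j$ and $0$, and put $U_j=V_j/m_j$. Then $-\frac1{2m_j}\Delta+U_j$ has the eigenvalue $8\pi^{-2}m_jK_j^2$, and we take the tensor product of the eigenfunctions. For (2), take $N$ non-interacting copies of the example with the constants $\pi\kappa/(2\sqrt N)$ and $L/N$. Each copy has the eigenvalue $\Lambda_0/N$. Conditions \ref{cond:ucp} and \ref{cond:orth} hold as in the previous subsection. \qed

\appendix

\section{}\label{app:virial}

We prove Lemma \ref{lem:virial}. For smooth $U$ we have $\inp{Dv,Uv}=-\frac12\int(Z\cdot\nabla U)v^2$. By \eqref{eq:conj} it is therefore enough to show that
\begin{equation}\label{eq:undo}
\vC_Z(v)\le2\inp{Dv,Hv}.
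\end{equation}

Multiply $Z$ by a function in $C_{\rm c}^\infty(O;[0,1])$ which equals $1$ on an open set $O'\supset\supp v$, and let $\Psi_t$ be the flow of the resulting field. Then $\Psi_t(\Omega)\subset\Omega$ for $t\ge0$. In case (i) this holds because $x^b$ is constant along an orbit while $|x^b|\le\rho_0$. In case (ii) it holds because the orbits move outward along rays in $\{|x|>\rho_0\}$. The operators
\[
U_tu=(\det\Psi_{-t}')^{1/2}\,u\circ\Psi_{-t}
\]
form a strongly continuous group on $H^1(\bX)$. For $t\ge0$ they preserve $C_{\rm c}^\infty(\Omega)$, and hence $H_0^1(\Omega)$. Moreover $U_tv=v-tDv+o(t)$ in $L^2$.

Fix a compact neighbourhood of $\supp v$ in $O'$. For real $u\in C_{\rm c}^\infty(\Omega)$ supported in it and small $t\geq0$, differentiation and integration by parts give
\begin{equation}\label{eq:integrated}
h(U_tu)-h(u)=-\int_0^t\vC_Z(U_{t'}u)\,\d t' .
\end{equation}
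In both cases $V_b^{(3)}Z^b$ is bounded on $O$, and $V_b^{(3)}\dv Z^b$ is a constant multiple of $V_b^{(3)}$ there. So $\vC_Z$ is $H^1$-continuous on elements of $H^1_0(\Omega)$ supported in a fixed compact subset of $O$. By approximation \eqref{eq:integrated} holds for $u=v$, and therefore
\[
h(U_tv)-h(v)=-t\,\vC_Z(v)+o(t).
\]
On the other hand $v\in\vD(H)$, and $h(U_tv-v)\ge-C\|U_tv-v\|^2\geq-C't^2$. Hence
\[
h(U_tv)-h(v)=2\inp{U_tv-v,Hv}+h(U_tv-v)\ge-2t\inp{Dv,Hv}+o(t).
\]
Dividing by $t$ and letting $t\downarrow0$ proves \eqref{eq:undo}. \qed

\section{}\label{app:graf}

We prove Lemma \ref{lem:graf} by averaging Graf's function over its parameters, a device due to Derezi\'nski \cite{De}. Fix a probability density $\psi\in C_{\rm c}^\infty((1,2))$. Let $\rho_a$, $a\in\vA$, be independent random variables with densities $R_a^{-2}\psi(\cdot/R_a^2)$. The function
\[
\Phi(t)=\mathbb E\max_{a\in\vA}(\rho_a-t_a),\qquad t\in\R^{\vA},
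\]
is smooth and convex, and $-\partial_a\Phi(t)$ is the probability that the maximum is attained at $a$. With $t_a(x)=|x^a|^2/2$ we define
\[
r(x)^2=|x|^2+2\Phi(t(x)),\qquad q_a(x)=-(\partial_a\Phi)(t(x)).
\]
Since $t_{a_{\min}}(x)=0$, we have $1\le\Phi(t(x))\le2R_{a_{\max}}^2$. Differentiation gives
\[
\omega=x-\sum_aq_ax^a=\sum_aq_ax_a,\qquad
\omega_*=\sum_aq_a\pi_a+\sum_{a,c}(\partial_a\partial_c\Phi)\,x^a\otimes x^c .
\]
The last sum is non-negative, and (1) follows.

Suppose $q_a(x)>0$. Then $\rho_a-t_a(x)\ge\rho_c-t_c(x)$ for all $c$, for some numbers $\rho_c\in[R_c^2,2R_c^2]$. Taking $c=a_{\min}$ gives $|x^a|\le2R_a$. For $b\not\subset a$ take $c=a\vee b$. Then $t_c(x)\ge(R_a^+)^2-2R_a^2$, so $|x^c|\ge R_a^+$. By \eqref{eq:gamma},
\[
|x^c|\le|x^a|+\gamma|\pi^bx_a|\le\gamma(|x^b|+2|x^a|).
\]
Hence $|x^b|\ge R_a^+/\gamma-4R_a\ge c_0R_a^+$, which proves (2).

For (3) consider a derivative $\partial_{c_1}\cdots\partial_{c_l}\Phi$. We may let any one factor $\partial_{c_i}$ act on the maximum and the others on the densities. This gives
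\[
|\partial_{c_1}\cdots\partial_{c_l}\Phi|\le C_l\prod_{j\ne i}R_{c_j}^{-2}.
\]
At $t(x)$ this derivative vanishes unless $|x^{c_j}|\le2R_{c_j}$ for all $j$. In that case $|\partial^\beta t_{c_j}(x)|\le CR_{c_j}^{2-|\beta|}$ for $|\beta|\ge1$. Now apply the chain rule, in which $c_j=a_{\min}$ does not occur. For $q_a$, let $\partial_a$ act on the maximum; this gives $|\partial^\alpha q_a|\le C_\alpha R_1^{-|\alpha|}$. For $\Phi(t(x))$, choose $i$ with $R_{c_i}$ smallest; this gives $|\partial^\alpha(\Phi(t(x)))|\le C_\alpha R_1^{2-|\alpha|}$ for $|\alpha|\ge2$. These two bounds are (3). \qed

\end{document}
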